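\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\XMod}{\mathbf{XMod}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\SH}{{\rm (SH)}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Universal Central Extensions]{Universal Central Extensions\\
of Internal Crossed Modules\\ Via the Cosmash Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Micco and Van~der Linden showed that, in a semi-abelian category with the
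\emph{Smith is Huq} property, the crossed modules over a fixed object $L$ which
have a universal central extension are exactly the perfect ones. We give a short
proof which needs no tensor products, crossed squares, ternary commutators or
projective objects. The morphism $L\diamond M\to M$ that defines the commutator
$[L,M]$ lifts through every central extension of $M$, so for perfect $M$ it can
replace a projective presentation. The \emph{Smith is Huq} hypothesis turns out to
be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of di Micco and Van~der
Linden~\cite[Theorem~5.12]{dMVdL20}: in a semi-abelian category satisfying the
\emph{Smith is Huq} condition \SH, an $L$-crossed module $M$ has a universal central
extension precisely when $[L,M]=M$. For groups the result goes back to Brown and
Loday~\cite{BL87}, and for Lie algebras to Edalatzadeh~\cite{Eda19}. Our argument
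works in every semi-abelian category.

We know of two earlier proofs, both in~\cite{dMVdL20}. The first rests on the
non-abelian tensor product, which is constructed in~\cite{dMVdL19} by reflecting
double reflexive graphs into double groupoids. It shows that central extensions
give crossed squares, using ternary commutators, \SH, and the description of central
extensions in the category of internal groupoids. The second identifies the central
extensions with those of a Galois structure and then applies a theorem of Casas and
Van~der Linden~\cite{CVdL14}. It requires enough projectives, and so covers only
part of the statement.

We return to the classical recipe for perfect groups~\cite[\S5]{Mil71}, which is
also the one followed in~\cite{GVdL08,CVdL14}: choose a projective presentation,
make it central, and pass to a perfect subobject. Projectivity serves only to lift
the presentation through central extensions. Our observation is that a perfect
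crossed module already comes with an extension which has this lifting property.
The commutator $[L,M]$ is by definition the image of a morphism $L\diamond M\to M$
out of the cosmash product, so perfectness says that this morphism is a regular
epimorphism; and it lifts through every central extension of $M$
(Proposition~\ref{prop:lift}). For groups, this is the familiar fact that
$[l,\widetilde m]$ does not depend on the chosen preimage $\widetilde m$ of $m$.

Several ingredients have earlier sources. Under \SH, the description of perfectness
by a normal closure in Lemma~\ref{lem:perfect} and the statement of
Lemma~\ref{lem:central} are in~\cite[Lemma~5.6, proof of
Proposition~5.11]{dMVdL20}, where they are derived with ternary commutators; we
prove both directly. Propositions~\ref{prop:lift} and~\ref{prop:unique} use two
standard features of a central extension, its associated connected groupoid and the
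normality of the diagonal in its kernel pair~\cite{BG02,GVdL08}, and we reprove what
we need of them. Proposition~\ref{prop:converse} is the usual argument with a product
projection, as in~\cite{CVdL14,dMVdL20}. A related construction for groups is due to
Farjoun and Segev~\cite[Section~5]{FS14}, who attach a universal central extension to
any homomorphism whose image normally generates the codomain. No result
of~\cite{dMVdL19,dMVdL20,CVdL14} enters the proof.

Section~\ref{sec:background} lists the standard facts that we assume. In
Section~\ref{sec:xmod} we pass from crossed modules to groupoids and introduce the
substitute for a presentation. Section~\ref{sec:central} treats existence and
uniqueness of liftings, and Section~\ref{sec:universal} deduces
Theorem~\ref{thm:main}.

\section{Background on commutators and internal groupoids}\label{sec:background}

Throughout, $\A$ is a semi-abelian category~\cite{JMT02}. We write $K_f$ for the
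kernel of a morphism $f$, $f(S)$ for the image of a subobject $S$, and $\cl_Z(S)$ for
the normal closure of $S\leq Z$.

\subsection{Regular epimorphisms}
Regular epimorphisms are stable under pullback, each is the cokernel of its kernel,
and a morphism with zero kernel is a monomorphism. For a regular epimorphism
$p\colon Z\to Z'$ we also have the following~\cite{JMT02,BB04}.
\begin{itemize}
\item[(S1)] If $N\lhd Z$ then $p(N)\lhd Z'$. Hence $p(\cl_Z(S))=\cl_{Z'}(p(S))$ for
every $S\leq Z$.
\item[(S2)] If $S\leq Z$ and $p(S)=Z'$, then $K_p\vee S=Z$.
\end{itemize}
Here (S2) is the Short Five Lemma applied to the inclusion of $K_p\vee S$. It implies
that a morphism out of a product is determined by its restrictions to the two
factors.

\subsection{Commutators}
The \emph{cosmash product} $A\diamond B$ is the kernel of the canonical regular
epimorphism $A+B\to A\times B$. For $A$, $B\leq Z$, the \emph{Higgins commutator}
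$[A,B]=[B,A]$ is the image of $A\diamond B$ along $A+B\to Z$. When it is zero, $A$
and $B$ are said to \emph{commute}. We use two properties;
see~\cite{MM10} and~\cite[Section~2]{HVdL13}.
\begin{itemize}
\item[(C1)] $A$ and $B$ commute if and only if they have a \emph{cooperator}: a
morphism $A\times B\to Z$ which restricts to the inclusions of $A$ and $B$.
\item[(C2)] The commutator is monotone in each variable, and $g[A,B]=[g(A),g(B)]$ for
every morphism $g\colon Z\to Z'$.
\end{itemize}
In particular, $[A,B]$ may be computed in any subobject containing $A$ and $B$.
The next remark will be applied three times.

\begin{lemma}\label{lem:normal}
If $A$, $B\leq Z$ commute and $A\vee B=Z$, then every normal subobject $N$ of $A$ is
normal in $Z$.
\end{lemma}
\begin{proof}
The cooperator $A\times B\to Z$ is a regular epimorphism, since its image contains
$A$ and $B$. It sends the normal subobject $N\times 0$ to $N$, so (S1) applies.
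\end{proof}

\subsection{Groupoids}
A \emph{reflexive graph over $L$} is an object $X$ with morphisms
$d$, $c\colon X\to L$ and $e\colon L\to X$ such that $de=1_L=ce$. We regard $L$ as a
subobject of $X$ via $e$, and add subscripts to $d$, $c$, $e$ when needed. The
following is standard~\cite{CPP92,Ped95,Gra99}; see also~\cite[Section~1]{EG24}.
\begin{itemize}
\item[(G)] A reflexive graph has at most one groupoid structure. Among all reflexive
graphs, the groupoids form a full reflective subcategory, closed under finite limits,
subobjects and levelwise regular quotients. The reflection leaves the object of
objects unchanged.
\end{itemize}
Morphisms of graphs \emph{over $L$} are required to be the identity on $L$. The
groupoids over $L$ thus form a category $\Grpd_L(\A)$.

\section{Internal crossed modules and perfectness}\label{sec:xmod}

Internal crossed modules are meant in the sense of Janelidze~\cite{Jan03}. Under
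\SH\ his axioms reduce to the two used in~\cite{dMVdL20}; see~\cite{HVdL13}. All we
need is his equivalence $\XMod_L(\A)\simeq\Grpd_L(\A)$, under which an $L$-crossed
module $M$ corresponds to the groupoid $X=M\rtimes L$, with $M=K_d$. Note that
$X=M\vee L$ by (S2).

\begin{definition}[\cite{dMVdL20}]
An $L$-crossed module $M$ is \emph{perfect} if $[L,M]=M$ in $M\rtimes L$. A
\emph{central extension} of $M$ is a regular epimorphism $M'\to M$ in $\XMod_L(\A)$
whose kernel $K$ satisfies $[L,K]=0$ in $M'\rtimes L$. It is \emph{universal} if it
has exactly one morphism over $M$ to each central extension of $M$.
\end{definition}

\subsection{Translation to groupoids}
By (G), kernel pairs and images in $\Grpd_L(\A)$ are computed in $\A$. Hence a
morphism $f\colon Y\to X$ is a regular epimorphism in $\Grpd_L(\A)$ exactly when it is
one in $\A$. Since $d_Y=df$, the corresponding morphism of crossed modules is the
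restriction $f^{-1}(M)\to M$, which has the same kernel as $f$. So a central extension
of $X$ is a morphism $f\colon Y\to X$ of groupoids over $L$ which is a regular
epimorphism in $\A$ and satisfies $[L,K_f]=0$. We use this description from now on,
and call $X$ perfect when $M$ is.

\begin{construction}\label{constr:W}
Let $X$ be a groupoid over $L$ and let $m\colon M\to X$ be the kernel of $d$. Let $W$
be the kernel of $\binom{0}{1}\colon L+M\to M$, and let
\[
w\colon W\to X
\]
be the restriction of $\binom{e}{m}\colon L+M\to X$. The coproduct inclusion of $L$
factors through a morphism $e_W\colon L\to W$. With $d_W=dw$ and $c_W=cw$, the object
$W$ becomes a reflexive graph, and $w$ a morphism of graphs over $L$. As
$d\binom{e}{m}=\binom{1}{0}$, we have
\[
w^{-1}(M)=K_{dw}=L\diamond M .
\]
So $w$ is the morphism $L\diamond M\to M$ of the introduction, written in terms of
graphs.
\end{construction}

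\begin{lemma}\label{lem:perfect}
The image of $w$ is $\cl_X(L)$, and $X$ is perfect if and only if $\cl_X(L)=X$.
\end{lemma}
\begin{proof}
The morphism $\binom{0}{1}$ is the cokernel of $L\to L+M$, so $W=\cl_{L+M}(L)$. Since
$X=M\vee L$, the morphism $\binom{e}{m}$ is a regular epimorphism, and (S1) gives
$w(W)=\cl_X(L)$. By pullback stability of images,
\[
[L,M]=w(w^{-1}(M))=\cl_X(L)\wedge M .
\]
Thus $X$ is perfect if and only if $M\leq\cl_X(L)$. As $X=M\vee L$, this means that
$\cl_X(L)=X$.
\end{proof}

\section{Lifting through central extensions}\label{sec:central}

In this section $f\colon Y\to X$ is a central extension of groupoids over $L$, with
kernel $K$.

\begin{lemma}\label{lem:central}
We have $[K,Y]=0$. Consequently, every subobject of $K\times K$ commutes with every
subobject of $Y\times Y$.
\end{lemma}
\begin{proof}
Let $\psi\colon K\times L\to Y$ be the cooperator of $K$ and $L$. Then
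$d_Y\psi=\pi_2$, because this holds on both factors. Write $y'\ast y$ for the
composition in the groupoid $Y$, defined when $d_Y(y')=c_Y(y)$. The formula
\[
\varphi(k,y)=\psi(k,c_Y(y))\ast y
\]
on generalised elements therefore defines a morphism $\varphi\colon K\times Y\to Y$.
Now $\varphi(k,0)=k\ast e_Y(0)=k$ and $\varphi(0,y)=e_Y(c_Y(y))\ast y=y$, so $\varphi$
is a cooperator of $K$ and $Y$. Applying it in each coordinate gives a cooperator of
$K\times K$ and $Y\times Y$, and the last claim follows by monotonicity.
\end{proof}

\begin{proposition}\label{prop:lift}
There is a morphism $g\colon W\to Y$ of reflexive graphs over $L$ such that $fg=w$.
\end{proposition}
\begin{proof}
Let $\Delta\colon Y\to Y\times Y$ be the diagonal. The subobject $\Delta(K)$ commutes
with $Y\times Y$ by Lemma~\ref{lem:central}, so it is normal by
Lemma~\ref{lem:normal}. Consider the quotient
\[
\rho\colon Y\times Y\to T=(Y\times Y)/\Delta(K).
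\]
Since $\rho\Delta$ kills $K$, and $f\pi_1$, $f\pi_2$ kill $\Delta(K)$, there are
morphisms $\delta\colon X\to T$ and $t_1$, $t_2\colon T\to X$ with
$\delta f=\rho\Delta$ and $t_i\rho=f\pi_i$. Put
$j=\rho\langle 1,0\rangle\colon Y\to T$. Then
\[
t_1\delta=t_2\delta=1_X,\qquad t_1j=f,\qquad t_2j=0 .
\]

We claim that $j$ is the kernel of $t_2$. It is a monomorphism because
$(Y\times 0)\wedge\Delta(K)=0$, and its image $\rho(Y\times 0)$ is normal by (S1), so
it is the kernel of its cokernel. That cokernel is obtained from $Y\times Y$ by
dividing out both $Y\times 0$ and $\Delta(K)$. Dividing out the first gives $\pi_2$,
and then dividing out the second gives $f\pi_2$. So the cokernel is $t_2$, as claimed.

Now let $h=\binom{je_Y}{\delta m}\colon L+M\to T$, so that $t_1h=\binom{e}{m}$ and
$t_2h=\binom{0}{m}$. By the second equation, $h$ restricts to a morphism $g$ between
the kernels in
\[
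\xymatrix@C=3.5em{
W \ar[r] \ar@{.>}[d]_-{g} & L+M \ar[r]^-{\binom{0}{1}} \ar[d]^-{h} & M \ar[d]^-{m}\\
Y \ar[r]_-{j} & T \ar[r]_-{t_2} & X.
}
\]
By the first equation, $fg=t_1jg=w$, so that also $d_Yg=d_W$ and $c_Yg=c_W$. Finally
$jge_W=je_Y$, whence $ge_W=e_Y$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $a$, $b\colon P\to Y$ be morphisms of groupoids over $L$ with $fa=fb$. If $P$ is
perfect, then $a=b$.
\end{proposition}
\begin{proof}
The projection $\pi_2\colon Y\times_XY\to Y$ has kernel $K\times 0$ and is split by
$\Delta$, so $Y\times_XY=\Delta(Y)\vee(K\times 0)$ by (S2). These two subobjects
commute by Lemma~\ref{lem:central}, so $\Delta(Y)$ is normal in $Y\times_XY$ by
Lemma~\ref{lem:normal}. Its inverse image along
$\langle a,b\rangle\colon P\to Y\times_XY$ is the equaliser of $a$ and $b$. This
equaliser is thus normal in $P$. It contains $L$, so by Lemma~\ref{lem:perfect} it is
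all of $P$.
\end{proof}

\section{Universal central extensions of crossed modules}\label{sec:universal}

\begin{theorem}\label{thm:main}
Let $L$ be an object of a semi-abelian category. An $L$-crossed module has a universal
central extension if and only if it is perfect. The domain of this extension is then
perfect as well.
\end{theorem}

We treat existence first, and the converse afterwards.

\begin{proposition}\label{prop:existence}
A perfect groupoid $X$ over $L$ has a universal central extension $u\colon U\to X$
with $U$ perfect.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:perfect}, $w\colon W\to X$ is a regular epimorphism. Hence so is the
induced morphism $w'\colon W'\to X$, where $W'$ is the groupoid reflection of $W$.

We first make $w'$ central. Put $R=K_{w'}$. The commutator $[R,W']$ is normal in $W'$
by (S1), being the image of a kernel along the split epimorphism $R+W'\to W'$. It is
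killed by $w'$, by (C2). So $w'$ factors as
\[
W'\xrightarrow{\ p\ }V=W'/[R,W']\xrightarrow{\ v\ }X .
\]
With the structure $(dv,cv,pe_{W'})$, the graph $V$ is a quotient of $W'$, hence a
groupoid by (G). Since $K_v=p(R)$, we have $[K_v,V]=p[R,W']=0$. In particular $v$ is a
central extension.

Let $f\colon Y\to X$ be any central extension. As $Y$ is a groupoid, the lifting of
Proposition~\ref{prop:lift} induces $g'\colon W'\to Y$ with $fg'=w'$. Then
$g'(R)\leq K_f$, so $g'[R,W']\leq[K_f,Y]=0$ by (C2) and Lemma~\ref{lem:central}. Thus
$g'$ induces a morphism $V\to Y$ of central extensions of $X$.

Now let $U=\cl_V(L)$ and let $u\colon U\to X$ be the restriction of $v$. As $U$
contains $L$, it is a subgraph of $V$, hence a groupoid. By (S1) we have
$v(U)=\cl_X(L)=X$, and $K_u\leq K_v$, so $u$ is a central extension. Moreover
$U\vee K_v=V$ by (S2), and $U$ commutes with $K_v$. Lemma~\ref{lem:normal} shows that
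$\cl_U(L)$ is normal in $V$. It contains $L$, so it equals $U$; that is, $U$ is
perfect.

For each central extension $f\colon Y\to X$, the composite $U\to V\to Y$ is a morphism
from $u$ to $f$. By Proposition~\ref{prop:unique} it is the only one.
\end{proof}

\begin{proposition}\label{prop:converse}
If a groupoid $X$ over $L$ has a universal central extension $u\colon U\to X$, then
$X$ is perfect.
\end{proposition}
\begin{proof}
Let $q\colon X\to Q$ be the cokernel of $e$. The reflexive graph
$Q\rightrightarrows 0$ is a quotient of $X\rightrightarrows L$, so it is a groupoid
by (G). Their product $X\times Q$ is then a groupoid over $L$, with unit
$\langle e,0\rangle$. The projection $\pi_1\colon X\times Q\to X$ is a central
extension, since its kernel $0\times Q$ commutes with $L\times 0$. Both
$\langle u,qu\rangle$ and $\langle u,0\rangle$ are morphisms from $u$ to $\pi_1$, so
$qu=0$. As $u$ is an epimorphism, $q=0$. Hence $\cl_X(L)=K_q=X$, and
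Lemma~\ref{lem:perfect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:existence} and~\ref{prop:converse} to $X=M\rtimes L$. The
last assertion follows because a universal central extension is unique up to
isomorphism.
\end{proof}

\begin{remark}
Under \SH, di Micco and Van~der Linden realise the universal central extension as
$L\otimes M\to M$~\cite[proof of Proposition~5.13]{dMVdL20}. By uniqueness, their
result identifies the groupoid $U$ constructed above with $(L\otimes M)\rtimes L$.
\end{remark}

\end{document}
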